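\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Equivalence of Cauchy-Riemann manifolds]{Equivalence of three-dimensional Cauchy-Riemann manifolds without multisummability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kossovskiy, Lamel and Stolovitch: formally equivalent real-analytic hypersurfaces in $\C^2$ are $C^\infty$ CR-equivalent, and in the Levi-nonflat case every formal equivalence is the Taylor series of a CR-diffeomorphism. One argument covers all Levi-nonflat points, of finite or infinite type. It needs no associated differential equations, no blow-ups and no summability theory.
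\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e \cite{poincare} observed in 1907 that two real-analytic hypersurfaces in $\C^2$ are, as a rule, not locally biholomorphic. His argument compares Taylor coefficients, so the obstructions it finds are formal. This paper concerns the fact that a smooth equivalence of the two CR-structures meets no other obstruction.

Let $M=\{\varrho=0\}$ and $M^*=\{\varrho^*=0\}$ be germs of real-analytic hypersurfaces at $p$ and $p^*$. A \emph{formal equivalence} between them is an invertible formal power series map $H\colon(\C^2,p)\to(\C^2,p^*)$ such that $\varrho$ divides $\varrho^*(H,\bar H)$. A smooth map $h\colon M\to M^*$ is \emph{CR} if its components satisfy the tangential Cauchy-Riemann equation. We say that $h$ has Taylor series $H$ if its expansion at $p$, in coordinates on $M$, is the restriction of $H$ to $M$. The question is then: \emph{which formal equivalences are Taylor series of CR-diffeomorphisms?} Kossovskiy, Lamel and Stolovitch \cite{KLS} answered it as follows.

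\begin{theorem}\label{main}
Let $M,M^*\subset\C^2$ be real-analytic hypersurfaces, and let $H\colon(M,p)\to(M^*,p^*)$ be a formal equivalence. Then the germs $(M,p)$ and $(M^*,p^*)$ are $C^\infty$ CR-equivalent. If they are Levi-nonflat, there is a $C^\infty$ CR-diffeomorphism $h\colon(M,p)\to(M^*,p^*)$ with Taylor series $H$.
\end{theorem}

At Levi-nondegenerate points $H$ converges, by the work of Cartan \cite{cartan} and of Chern and Moser \cite{CM}. Baouendi, Ebenfelt and Rothschild \cite{BER00} extended this to points of finite type. At points of infinite type, Kossovskiy and Shafikov \cite{KS} found formally equivalent hypersurfaces that are not biholomorphic, so $h$ cannot in general be analytic. As explained in \cite{KLS}, Theorem~\ref{main} also implies Mir's conjecture that formal equivalences of Levi-nonflat real-algebraic hypersurfaces in $\C^2$ are algebraic.

The proof in \cite{KLS} is the only one we know of. It quotes the finite type case, and divides the points of infinite type into generic and exceptional ones. At generic points it passes to a singular second order ODE satisfied by the Segre varieties, and applies multisummability theory. Exceptional points require in addition two kinds of blow-ups, associated ODEs of high order, and an analysis of their jet prolongations.

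Our proof makes none of these distinctions. Apart from normal coordinates, it uses the Weierstrass division theorem, the implicit function theorem, Borel's theorem, and the formal normal form of a \emph{linear} system of ODEs. It also leads quickly to the following refinement from \cite{KLS}, which is not needed for Theorem~\ref{main}.

\begin{theorem}\label{main2}
Let $M,M^*$ be Levi-nonflat and of infinite type, and use normal coordinates $(z,w)$. Then $h$ can be chosen with the following property. There are $\nu>0$, a disc $\Delta$ centered at $0$, sectors $S^\pm$ bisected by $\R^\pm$, and holomorphic maps $H_\pm\colon\Delta\times S^\pm\to\C^2$ which agree with $h$ on $M\cap(\Delta\times S^\pm)$ and have $H$ as their $\nu$-Gevrey expansion in $w$, uniformly in $z$. In particular, the coefficient of $z^kw^l$ in $H$ is bounded by $C^{k+l+1}(l!)^\nu$ for some $C$.
\end{theorem}

Here is a guide to the proof of Theorem~\ref{main}. Write $M$ as $w=u+iu^m\psi(z,\bar z,u)$. Three applications of one reflection identity show that $H|_M$ is a \emph{convergent} function of $z,\bar z,u$ and of finitely many real formal series $a_1(u),\dots,a_n(u)$. These series solve a singular ODE. We take $n$ as small as possible, which forces them to satisfy no analytic relation. The equations saying that $H|_M$ is a CR-map into $M^*$ are then identities, and they remain true when $a$ is replaced by any smooth real solution of the same ODE.

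Several ingredients are borrowed. The idea of governing $H$ by a singular ODE in the transversal variable is that of \cite{KLS}, and goes back to the singular complete systems of Ebenfelt \cite{ebenfelt} and of Ebenfelt, Lamel and Zaitsev \cite{ELZ}. Reflection along iterated Segre maps is the method of \cite{BER00}. Lemma~\ref{ift} is a variant of Levinson's preparation theorem \cite{levinson}; Lamel and Mir \cite{LM} used parametrization results of this kind for CR-maps. Rings like the ring $\cC$ of Section~3.2 appear in the work of Denef and Lipshitz \cite{DL}, and the substitution in Section~3.4 is the usual one from the proof of Artin's theorem \cite{artin}. Proposition~\ref{ode} is due to Kuznetsov \cite{kuznetsov} and Malgrange \cite{malgrange}; see also Le Gal and Sanz S\'anchez \cite{LGS}. We include a proof of it. What we add is Proposition~\ref{system}, with its direct proof, and its use in place of the uniqueness of multisums.

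\section{Preliminaries}

For a power series $f$, we write $\bar f$ for the series with conjugate coefficients.

\subsection{Normal coordinates}
In normal coordinates $(z,w)$ centered at $p$ (see \cite{BERbook}), $M$ is given by either of the equations
\[
\im w=\varphi(z,\bar z,\re w),\qquad w=\Theta(z,\bar z,\bar w),
\]
where $\varphi(z,0,u)=\varphi(0,\chi,u)=0$ and $\Theta(z,0,\tau)=\Theta(0,\chi,\tau)=\tau$. It is Levi-flat exactly when $\varphi=0$, that is, when $\Theta=\tau$. Otherwise there is an integer $m\ge0$ such that
\begin{equation}\label{normal}
\varphi=u^m\psi(z,\chi,u),\qquad \Theta=\tau+\tau^m\theta(z,\chi,\tau),\qquad \theta(z,\chi,0)\not\equiv0 .
\end{equation}
Both $\psi$ and $\theta$ vanish for $z=0$ and for $\chi=0$. Finite type means $m=0$. We use normal coordinates for $M^*$ too, and mark its data with a star.

The complexification $\cM\subset\C^4$ of $M$ is given by $w=\Theta(z,\chi,\tau)$, or equivalently by $\tau=\bar\Theta(\chi,z,w)$. A formal equivalence $H=(F,G)$ satisfies on $\cM$ the basic identities
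\begin{equation}\label{basic}
G=\Theta^*(F,\bar F,\bar G),\qquad \bar G=\bar\Theta^*(\bar F,F,G).
\end{equation}
Here $F,G$ are evaluated at $(z,w)$, and $\bar F,\bar G$ at $(\chi,\tau)$.

\begin{lemma}\label{easy}
\begin{enumerate}
\item[(i)] $F_z(0)\neq0$, and $G$ is $w$ times a unit.
\item[(ii)] $M$ is Levi-flat if and only if $M^*$ is.
\item[(iii)] In the Levi-nonflat case, $m^*\ge1$ implies $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $\chi=\tau=0$ in \eqref{basic} gives $G(z,0)=0$, and (i) follows since $H$ is invertible. If $M^*$ is Levi-flat, then $G(z,\Theta(z,\chi,\tau))=\bar G(\chi,\tau)$. Setting $\chi=0$ shows that $G$ is a real series in $w$ alone, and hence $\Theta=\tau$. The same applies to $H^{-1}$, which proves (ii). If $m^*\ge1$, setting $\tau=0$ gives $G(z,\Theta(z,\chi,0))=0$, so $\Theta(z,\chi,0)=0$ by (i).
\end{proof}

\subsection{A singular implicit function theorem}
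In the next lemma $Y$ and $z$ are single variables, while $x$ and $y$ are tuples.

\begin{lemma}\label{ift}
Let $P(Y,y)$ and $R(z,y)$ be convergent, with $P(Y,0)$ nonconstant. Let $\eta(x)$ and $f(z,x)$ be formal, without constant terms, and suppose that $f_z(0)\ne0$ and
\[
P\bigl(f(z,x),\eta(x)\bigr)=R\bigl(z,\eta(x)\bigr).
\]
Then $f(z,x)=\Phi(z,\eta(x))$ for some convergent $\Phi$.
\end{lemma}

\begin{proof}
Put $f_0(z)=f(z,0)$. Write $P(Y,0)-P(0,0)=\pi(Y)^{d+1}$, where $d\ge0$ and $\pi$ is a local biholomorphism. Then $\pi(f_0)^{d+1}$ converges, and so $f_0$ converges. Moreover $P_Y(f_0(z),0)$ is $z^d$ times a unit.

Let $\mathcal B$ be the Banach space of bounded holomorphic functions on a small disc about $0$, and let $\mathcal P$ be the space of polynomials in $z$ of degree less than $d$. The map
\[
(\phi,c,y)\longmapsto P(f_0+\phi,y)-R(\cdot,y)-c\ \in\mathcal B,\qquad \phi\in\mathcal B,\ c\in\mathcal P,
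\]
is holomorphic near the origin and vanishes there. Its derivative in $(\phi,c)$ is $P_Y(f_0,0)\phi-c$, an isomorphism $\mathcal B\times\mathcal P\to\mathcal B$. The implicit function theorem gives convergent $\Phi(z,y)$ and $c(z,y)$, the latter of degree less than $d$ in $z$, with
\[
P(\Phi(z,y),y)=R(z,y)+c(z,y),\qquad \Phi(z,0)=f_0(z).
\]
Substitute $y=\eta(x)$ and subtract the equation for $f$. We get
\[
\bigl(\Phi(z,\eta)-f\bigr)\,U(z,x)=c(z,\eta),
\]
where $U$ is a formal series with $U(z,0)=P_Y(f_0(z),0)$, of order $d$. By uniqueness in the formal Weierstrass division by $U$, we have $\Phi(z,\eta)=f$.
\end{proof}

\subsection{Smooth solutions of singular ODEs}
We call a function \emph{flat} if it is $O(|t|^k)$ for every $k$. We use the formal theorem of Hukuhara and Turrittin \cite[Theorem 3.1]{PS}: for every $n\times n$ matrix $\hat A$ over $\C((t))$ there are an integer $e\ge1$ and $\hat P\in GL_n(\C((t^{1/e})))$ such that
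\begin{equation}\label{HT}
\hat A\hat P-\hat P'=\hat P\,(q'+\Lambda/t).
\end{equation}
Here $q=\operatorname{diag}(q_1,\dots,q_n)$, each $q_j$ is a polynomial in $t^{-1/e}$ without constant term, and $\Lambda$ is a constant matrix commuting with $q$.

\begin{proposition}\label{ode}
Let $V(t,Y)$ be convergent with real coefficients, and let $a\in t\R[[t]]^n$ be a formal solution of $t^Ny'=V(t,y)$. Then this system has a real $C^\infty$ solution near $0\in\R$ with Taylor series $a$.
\end{proposition}

\begin{proof}
By Borel's theorem there is a smooth real $y_0$ with Taylor series $a$. For $y=y_0+v$ the system reads
\begin{equation}\label{veq}
v'=Av+g+Q(t,v).
\end{equation}
Here $A=t^{-N}V_Y(t,y_0)$, the function $g=t^{-N}V(t,y_0)-y_0'$ is flat, and $t^NQ$ is smooth and vanishes to second order at $v=0$. It suffices to find a flat real solution on some $(0,\delta]$. Indeed, differentiating \eqref{veq} shows that all its derivatives are then flat, and the side $t<0$ is handled by the change $t\mapsto-t$.

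Apply \eqref{HT} to the expansion $\hat A$ of $A$. By Borel's theorem in the variable $t^{1/e}$, choose $P$ with expansion $\hat P$, and put $Z=Pt^\Lambda$. Then $Z$ and $Z^{-1}$ are bounded by a power of $1/t$, and $B=Z^{-1}(AZ-Z')-q'$ is flat. Consider, for a $\C^n$-valued function $\xi$, the equation
\begin{equation}\label{xieq}
\xi'-q'\xi=\cN\xi:=B\xi+Z^{-1}\bigl(g+Q(t,\re(Z\xi))\bigr).
\end{equation}
It says that $(Z\xi)'=AZ\xi+g+Q(t,\re(Z\xi))$. Since $A$, $g$ and $Q$ are real, $v=\re(Z\xi)$ then solves \eqref{veq}. The function $\cN0$ is flat, and there is $\mu$ such that, for small $t$ and $|\xi|,|\tilde\xi|\le t^\mu$,
\begin{equation}\label{lip}
|\cN\xi-\cN\tilde\xi|\le\bigl(|B|+t^{-\mu}(|\xi|+|\tilde\xi|)\bigr)\,|\xi-\tilde\xi|.
\end{equation}

Put $t_j=\delta$ if $\re q_j\to-\infty$ as $t\to0^+$, and $t_j=0$ otherwise. A right inverse of $d/dt-q'$ is given by
\[
(Kb)_j(t)=\int_{t_j}^te^{q_j(t)-q_j(r)}\,b_j(r)\,dr .
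\]
For each $k\ge0$ the kernel is bounded by $C_k(t/r)^k$, with $C_k$ independent of small $\delta$. If $t_j=0$, this is because $\re q_j$ is nonincreasing near $0$. If $t_j=\delta$, it is because $\re q_j(t)-k\log t$ is increasing near $0$. Hence the norms $\|b\|_k=\sup_{(0,\delta]}t^{-k}|b|$ satisfy $\|Kb\|_k\le C_k\delta\|b\|_k$.

By \eqref{lip}, for small $\delta$ the map $K\cN$ is a contraction of the ball $\{\|\xi\|_{\mu+1}\le1\}$ of continuous functions. Its fixed point $\xi$ solves \eqref{xieq}. If $\xi=O(t^k)$ with $k\ge\mu+1$, then \eqref{lip} gives $\cN\xi=O(t^{k+1})$, and so $\xi=K\cN\xi=O(t^{k+1})$. Thus $\xi$ is flat, and so is $v$.
\end{proof}

\section{Complete system for a Levi-nonflat hypersurface}

Two Levi-flat germs are biholomorphic, both being $\{\im w=0\}$ in normal coordinates. By Lemma~\ref{easy}(ii), we may therefore assume from now on that $M$ and $M^*$ are Levi-nonflat.

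\subsection{Outline of the results and conclusion of the proof}
All that we need to know about $H$ is contained in one statement.

\begin{proposition}\label{system}
There are $n\ge0$ and $a\in t\R[[t]]^n$ with the following properties.
\begin{enumerate}
\item[(i)] $H(z,t+t^ms)=\Phi(z,s,t,a(t))$ for some convergent $\Phi$.
\item[(ii)] $t^Na'=V(t,a)$ for some $N$ and some convergent $V$ with real coefficients.
\item[(iii)] If $E(x,t,Y)$ is convergent and $E(x,t,a(t))=0$, then $E=0$. Here $x$ is any tuple of further variables.
\end{enumerate}
\end{proposition}

We first deduce the theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{main}]
Use $(z,\bar z,u)$ as coordinates on $M$, so that $w=u+iu^m\psi(z,\bar z,u)$. The CR-functions are those annihilated by
\[
X=\partial_{\bar z}+\kappa\,\partial_u,\qquad \kappa=-i\varphi_{\bar z}/(1+i\varphi_u).
\]
For $Y\in\R^n$ near $0$, define the real-analytic functions
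\begin{gather*}
\Psi(z,\bar z,u,Y)=\Phi\bigl(z,i\psi(z,\bar z,u),u,Y\bigr),\\
E_1=\varrho^*(\Psi,\overline\Psi),\qquad E_2=u^NX\Psi+\kappa\,\Psi_YV(u,Y).
\end{gather*}
Let $y$ be a real solution of $u^Ny'=V(u,y)$ with $y(0)=0$, either formal or smooth, and put $h_y=\Psi(z,\bar z,u,y(u))$. Then
\begin{equation}\label{two}
\varrho^*(h_y,\overline{h_y})=E_1(z,\bar z,u,y(u)),\qquad u^NXh_y=E_2(z,\bar z,u,y(u)).
\end{equation}
By (ii) we may take $y=a$, and by (i) we have $h_a=H|_M$. So both left hand sides vanish for $y=a$. By (iii), $E_1=E_2=0$ identically.

Now let $y$ be the smooth solution with Taylor series $a$ given by Proposition~\ref{ode}, and put $h=h_y$. By \eqref{two}, $h$ maps $M$ into $M^*$, and $Xh=0$ for $u\ne0$, hence everywhere. Thus $h$ is a smooth CR-map, and its Taylor series is $h_a=H|_M$. Since $H$ is invertible, $h$ is a CR-diffeomorphism near $0$.
\end{proof}

\begin{remark}
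If $m=0$, setting $t=0$ in (i) shows that $H$ converges. So the proof recovers the theorem of \cite{BER00} in $\C^2$.
\end{remark}

\subsection{A ring of formal series}
Inside $\R((t))$, consider the $\R[t,t^{-1}]$-module generated by $1$ and by the real and imaginary parts of the components of all the series $(\partial^\alpha H)(0,t)$. It is stable under $d/dt$. Let $\cA$ be its intersection with $t\R[[t]]$. If $a\in\cA$, then $a'-a'(0)\in\cA$, and for every $l\ge1$,
\begin{equation}\label{tail}
a=p+t^lb,\qquad b\in\cA,
\end{equation}
where $p$ is the Taylor polynomial of $a$ of degree $l$.

Let $\cC$ be the ring of all formal series $\Phi(x,t,a(t))$, where $x$ is any tuple of variables, $a$ is a finite tuple of elements of $\cA$, and $\Phi$ is convergent with complex coefficients. It contains the components of every $(\partial^\alpha H)(0,t)$. It is stable under conjugation, under differentiation, and under substitution into convergent series; in particular it contains the inverse of each of its elements with nonzero constant term.

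The ring $\cC$ is also stable under division by $t$. Indeed, \eqref{tail} with $l=1$ gives
\[
\Phi(x,t,a)=\Phi(x,0,0)+t\,\tilde\Phi(x,t,b)
\]
with $\tilde\Phi$ convergent, and the first term vanishes if the left hand side is divisible by $t$.

\subsection{Reflection along Segre maps}
Let $z_1,z_2,\dots$ be independent variables. Define convergent series $w_j(z_1,\dots,z_j,t)$ by
\[
z_0=0,\qquad w_0=t,\qquad w_{j+1}=\Theta(z_{j+1},z_j,\bar w_j).
\]
By \eqref{normal} and induction, $w_j-t$ is divisible by $t^m$ and vanishes for $z_1=\dots=z_j=0$.

\begin{lemma}\label{reflect}
For all $j$ and $\alpha$, the components of $(\partial^\alpha H)(z_j,w_j)$ belong to $\cC$.
\end{lemma}

\begin{proof}
We first derive the reflection identity. Choose $k\ge1$ such that $\partial_\chi^k\bar\theta^*(0,Y,0)\not\equiv0$, where $\chi$ denotes the first argument of $\bar\theta^*$ and of $\bar\Theta^*$. This function of $Y$ vanishes at $0$, so it is nonconstant. By \eqref{normal} we can write
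\[
(\partial_\chi^k\bar\Theta^*)\bigl(\chi,Y,\Theta^*(Y,\chi,\tau)\bigr)=\tau^{m^*}P(Y,\chi,\tau)
\]
with $P$ convergent. Setting $\chi=0$ shows that $P(Y,0,0)=\partial_\chi^k\bar\theta^*(0,Y,0)$.

The vector field $L=\partial_\chi+\bar\Theta_\chi(\chi,z,w)\partial_\tau$ is tangent to $\cM$ and annihilates $F$ and $G$. By Lemma~\ref{easy}(i), $L\bar F$ is a unit. Put $D=(L\bar F)^{-1}L$, so that $D\bar F=1$. Apply $D^k$ to the second identity in \eqref{basic}, and then use the first to eliminate $G$. This gives
\begin{equation}\label{refl}
\bar G^{\,m^*}P(F,\bar F,\bar G)=D^k\bar G\qquad\text{on }\cM .
\end{equation}
The right hand side is a polynomial in $(L\bar F)^{-1}$ and the derivatives of $\bar H$, with coefficients convergent in $(\chi,z,w)$.

We now argue by induction on $j$, the case $j=0$ being known. Evaluate \eqref{refl} at the point
\[
(z,w,\chi,\tau)=(z_{j+1},w_{j+1},z_j,\bar w_j)\in\cM .
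\]
The series $(\partial^\alpha\bar H)(z_j,\bar w_j)$ are the conjugates of those in the induction hypothesis. So they lie in $\cC$, and therefore $D^k\bar G\in\cC$. If $m^*\ge1$, then $m\ge1$ and $\bar G(z_j,\bar w_j)$ is $t$ times a unit, by Lemma~\ref{easy}. We may thus divide by $\bar G^{\,m^*}$ within $\cC$. In all cases we obtain $P(F,\bar F,\bar G)\in\cC$.

Put $f=F(z_{j+1},w_{j+1})$. We have shown that, for a suitable tuple $\eta=(z_1,\dots,z_j,t,a(t))$ and convergent $S$ and $R$,
\[
\bar H(z_j,\bar w_j)=S(\eta),\qquad P(f,S(\eta))=R(z_{j+1},\eta).
\]
Here $S(0)=0$, the function $P(Y,0,0)$ is nonconstant, and $\partial f/\partial z_{j+1}=F_z(0)\neq0$ at the origin. Lemma~\ref{ift} gives $f\in\cC$. Then $G(z_{j+1},w_{j+1})=\Theta^*(f,S(\eta))\in\cC$ as well.

Finally, suppose that $T(z_{j+1},w_{j+1})\in\cC$ for some formal series $T(z,w)$. Differentiate in $t$ and in $z_{j+1}$. Since $\partial_tw_{j+1}$ is a convergent unit, the same property follows first for $T_w$ and then for $T_z$. So it holds for all derivatives of $F$ and $G$.
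\end{proof}

\subsection{Proof of Proposition~\ref{system}}
\emph{Property (i).} Choose $c\in\C$ with $\bar\theta(\lambda,c\lambda,0)\not\equiv0$, and substitute $(z_1,z_2,z_3)=(c\lambda,\lambda,z)$ into $w_3$. The result has the form $t+t^m\vartheta(\lambda,z,t)$. For $z_3=0$ we have $w_3=\bar w_2=\bar\Theta(z_2,z_1,t)$, so
\[
\vartheta(\lambda,0,0)=\bar\theta(\lambda,c\lambda,0).
\]
Hence $W=\vartheta(\lambda,z,t)-s$ is regular in $\lambda$, of some order $d\ge1$.

Put $f(z,s,t)=H(z,t+t^ms)$. By Lemma~\ref{reflect} with $j=3$,
\[
f(z,\vartheta,t)=R(\lambda,z,t,a(t))
\]
with $R$ convergent and $a\in\cA^n$. We divide both sides by $W$, with respect to $\lambda$. The left hand side is congruent to $f(z,s,t)$ modulo $W$, so its remainder is $f(z,s,t)$. On the right, divide the convergent series $R(\lambda,z,t,Y)$ first, and then set $Y=a(t)$. The remainder is $\sum_{i<d}r_i(z,s,t,a(t))\lambda^i$, with each $r_i$ convergent. By uniqueness in the formal division theorem, $f=r_0(z,s,t,a(t))$. This is (i).

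Among all representations (i) with $a\in\cA^n$, we now fix one for which \emph{$n$ is minimal}.

\smallskip
\emph{Property (ii).} Differentiating (i) at $z=s=0$ gives
\[
t^{mj}(\partial_z^i\partial_w^jH)(0,t)=(\partial_z^i\partial_s^j\Phi)(0,0,t,a(t)).
\]
Since $a$ is real, the real and imaginary parts of the right hand side are real convergent series in $(t,a)$. By the definition of $\cA$, each component of $a'$ is a combination of these and of $1$, with coefficients in $\R[t,t^{-1}]$. Clearing denominators gives (ii).

\smallskip
\emph{Property (iii).} Expanding in $x$, we may assume that $E=E(t,Y)$. Suppose that $E\ne0$ and $E(t,a)=0$. By Taylor's formula, some derivative of $E$ in $Y$ does not vanish at $(t,a(t))$. Replacing $E$ by one of its derivatives, we may thus assume that $E(t,a)=0$ while the gradient $E_Y(t,a)$ is nonzero. Let $d$ be the order in $t$ of this gradient, attained, say, by its last component.

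Write $a=p+t^{d+1}b$ as in \eqref{tail}, with $b\in\cA^n$. Then $E_Y(t,p)=t^d\ell(t)$, where $\ell$ is convergent and $\ell_n(0)\ne0$. Hence
\[
E(t,p+t^{d+1}Y)=E(t,p)+t^{2d+1}\ell(t)\cdot Y+O(t^{2d+2}).
\]
Setting $Y=b$ shows that $t^{2d+1}$ divides $E(t,p)$. So
\[
\tilde E(t,Y)=t^{-2d-1}E(t,p+t^{d+1}Y)
\]
is convergent, with $\tilde E(t,b)=0$ and $\tilde E_{Y_n}(0)\ne0$. By the implicit function theorem, $b_n$ is a convergent series in $t,b_1,\dots,b_{n-1}$. Then so is every component of $a$, and (i) holds with only $n-1$ elements of $\cA$. This contradicts the minimality of $n$. \qed

\smallskip
The proof of Theorem~\ref{main} is now complete.

\section{Sectorial extension}

To prove Theorem~\ref{main2} we need only make a better choice of the solution $y$. A holomorphic function $f$ on a sector has the \emph{$\nu$-Gevrey expansion} $\sum f_jt^j$ if
\[
\Bigl|f(t)-\sum_{j<l}f_jt^j\Bigr|\le C^{l+1}(l!)^\nu|t|^l\qquad\text{for all } l.
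\]
We shrink sectors whenever necessary, and use the following standard facts \cite{balser}. Gevrey expansions are stable under differentiation and under substitution into convergent series. The zero $\nu$-Gevrey expansion is equivalent to a bound $C\exp(-c|t|^{-1/\nu})$. By the Borel-Ritt theorem, every formal series is the asymptotic expansion of a holomorphic function on a narrow sector; a series with $|f_j|\le C^{j+1}(j!)^\nu$ is such an expansion in the $\nu$-Gevrey sense.

We also use that every formal power series solution of an analytic system $t^Ny'=V(t,y)$ satisfies such a coefficient bound for some $\nu$. This theorem of Maillet type is contained in \cite[p.~525]{braaksma}.

\begin{lemma}\label{sector}
In Proposition~\ref{ode}, the solution $y$ can be chosen to extend holomorphically to sectors $S^\pm$ bisected by $\R^\pm$, with $\nu$-Gevrey expansion $a$ for some $\nu>0$.
\end{lemma}

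\begin{proof}
It is enough to treat $\R^+$. We repeat the proof of Proposition~\ref{ode} on a narrow sector, with the Borel-Ritt theorem in place of Borel's, and with $\re f$ now meaning the holomorphic function $\frac12\bigl(f(t)+\overline{f(\bar t)}\bigr)$. Take $y_0=\re y_0$ with $\nu_0$-Gevrey expansion $a$. Then $|g|\le C\exp(-c|t|^{-1/\nu_0})$.

Fix an irrational $\beta\in(0,1/\nu_0)$, and put $\xi=e^{-t^{-\beta}}\zeta$ and $\tilde q=q+t^{-\beta}I$. Equation \eqref{xieq} becomes
\[
\zeta'-\tilde q\,'\zeta=e^{t^{-\beta}}\cN\bigl(e^{-t^{-\beta}}\zeta\bigr).
\]
Estimate \eqref{lip} remains valid if each modulus is replaced by the larger of its values at $t$ and $\bar t$. So on the unit ball of the supremum norm, the right hand side and its Lipschitz constant are bounded by a flat function of $|t|$.

Pass to the variable $x=t^{-l}$, with $l$ so large that each $\tilde q_j$ has a leading term $c_jx^{\gamma_j}$ with $0<\gamma_j<1$. Let $\Omega=\{|\arg(x-R)|<\varepsilon\}$, with $\varepsilon$ small and then $R$ large. On $\Omega$, the argument of $d\tilde q_j/dx$ differs from $\arg c_j$ by less than $\varepsilon$. Therefore $\re\tilde q_j$ increases along the following path $\Gamma_j(x)$ in $\Omega$, which starts at $x$:
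\begin{itemize}
\item if $\re c_j<0$, the segment from $x$ to $R$;
\item if $\re c_j\ge0$, the ray in the direction $e^{-i\varepsilon}$ when $\im c_j\ge0$, and in the direction $e^{i\varepsilon}$ otherwise.
\end{itemize}
For holomorphic $b$ with $|b|\le|x|^{-2}$, the formula
\[
(Kb)_j(x)=-\int_{\Gamma_j(x)}e^{\tilde q_j(x)-\tilde q_j(r)}\,b_j(r)\,dr
\]
gives a holomorphic solution of $d\zeta/dx-(d\tilde q/dx)\zeta=b$. The kernel has modulus at most $1$, so $|Kb|\le C/R$. For large $R$, the contraction principle thus yields a bounded holomorphic solution $\zeta$ of our equation on $\Omega$.

In the variable $t$, the domain $\Omega$ contains a sector bisected by $\R^+$. There $v=\re(Z\xi)$ is $O(\exp(-c|t|^{-\beta}))$. So $y=y_0+v$ is a solution, real on $\R^+$, with $(1/\beta)$-Gevrey expansion $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Now $m\ge1$. Let $h=h_y$ with $y$ as in Lemma~\ref{sector}, and put
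\[
f(z,s,t)=\Phi(z,s,t,y(t)),\qquad H_\pm(z,w)=f(z,0,w),\quad w\in S^\pm .
\]
By Proposition~\ref{system}(i), $H_\pm$ has the $\nu$-Gevrey expansion $H$, uniformly in $z$. The bound on the coefficients follows by Cauchy's estimates.

It remains to compare $H_\pm$ with $h$. By parts (i) and (ii) of Proposition~\ref{system}, the identity
\[
t^m\bigl(t^N\Phi_t+\Phi_YV\bigr)=t^N(1+mt^{m-1}s)\,\Phi_s
\]
holds for $Y=a(t)$. By part (iii) it holds identically. Hence $t^mf_t=(1+mt^{m-1}s)f_s$, which means that $f$ is constant along the curves $t+t^ms=w$. For $w$ in a narrower sector and $s$ small, such a curve is a graph $t=w(1+O(s))$ that stays in $S^\pm$. So $f(z,s,t)=H_\pm(z,t+t^ms)$ there. Taking $t=u$ and $s=i\psi(z,\bar z,u)$ shows that $H_\pm=h$ on $M\cap(\Delta\times S^\pm)$, after shrinking $\Delta$ and $S^\pm$.
\end{proof}

\begin{remark}
Since $H(z,w)=\Phi(z,0,w,a(w))$, the multisummability of $H$ noted in \cite{KLS} also follows, by applying Braaksma's theorem \cite{braaksma} to the system in Proposition~\ref{system}(ii). We have not tracked the explicit Gevrey order and sector opening which \cite{KLS} indicates for generic points.
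\end{remark}

\end{document}
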